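# A short solution of the motivic homotopy limit problem for K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röndigs, Spitzweck and Østvær proved that the $\eta$-completion of hermitian K-theory is the $C_2$-homotopy fixed point spectrum of algebraic K-theory, and likewise for the effective covers. They work over fields of characteristic $\neq2$ with finite virtual 2-cohomological dimension. We give a short proof of both statements that does not need the finiteness hypothesis. It uses no slice spectral sequence, no descent theory, no prior knowledge of the slices of hermitian K-theory, and no earlier case of the homotopy limit problem.

## 1. Introduction

Let $F$ be a field of characteristic $\neq 2$. Duality defines a $C_2$-action on the algebraic K-theory spectrum $\mathrm{KGL}\in \mathrm{SH}(F)$. The forgetful map $u\colon \mathrm{KQ}\to\mathrm{KGL}$ from hermitian K-theory is equivariant for the trivial action on $\mathrm{KQ}$. As in [RSØ], write $\mathrm{kq}=f_0\mathrm{KQ}$ and $\mathrm{kgl}=f_0\mathrm{KGL}$ for the effective covers. (Later papers use $\mathrm{kq}$ for the very effective cover, which is a different spectrum.) The map $u$ induces
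$$\Upsilon\colon \mathrm{KQ}\to \mathrm{KGL}^{hC_2},\qquad \gamma\colon \mathrm{kq}\to\mathrm{kgl}^{hC_2}.$$
Let $\eta$ be the motivic Hopf map.

**Theorem.** *Over every field of characteristic $\ne2$, the targets of $\Upsilon$ and $\gamma$ are $\eta$-complete, and these maps induce equivalences*
$$\text{(a)}\quad \mathrm{KQ}^\wedge_\eta\simeq \mathrm{KGL}^{hC_2},\qquad\qquad \text{(b)}\quad \mathrm{kq}^\wedge_\eta\simeq \mathrm{kgl}^{hC_2}.$$

### Previous results

For $\mathrm{vcd}_2(F)<\infty$, parts (b) and (a) are Theorems 1.1 and 1.2 of Röndigs–Spitzweck–Østvær [RSØ]. Their proof compares two slice spectral sequences and establishes convergence of both. It rests on the computation of the slices of $\mathrm{KQ}$ and $\mathrm{KGL}^{hC_2}$ by Röndigs–Østvær [RØ, §4]. That computation removes a "mysterious summand" by appealing to the earlier solution of the homotopy limit problem over prime fields.

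Heard [He] gave a shorter proof of (a), valid over general base schemes and without a hypothesis on $\mathrm{vcd}_2$. It is the simplest earlier proof that I know. Besides the Wood sequence, it uses $E_\infty$-ring structures, the equivalence $\mathrm{KGL}\otimes_{\mathrm{KQ}}\mathrm{KGL}\simeq\prod_{C_2}\mathrm{KGL}$ of [BHKMS], and Barr–Beck–Lurie descent for module categories. It does not treat (b), and the Wood sequence fails for the effective covers [ARØ, §1]. I know of no proof of (b) in the literature other than the original one.

### What is new

1. Part (a) follows from one elementary observation. Duality swaps the two basis elements $[\mathcal O(\pm1)]-1$ of $\widetilde K_0(\mathbb P^2)$. No ring structure on $\mathrm{KQ}$ and no descent theorem is needed.
2. Part (b) follows without computing the slices of $\mathrm{KQ}$ or $\mathrm{KGL}^{hC_2}$. The same observation shows that the obstruction to (b) reappears with every degree shift. Rationality of the symplectic groups gives an upper bound on its degrees that is independent of the shift. Hence it vanishes.
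3. Part (b) holds without the hypothesis $\mathrm{vcd}_2(F)<\infty$.

The observation about $\mathbb P^2$ is the algebraic form of a classical argument for $KO\to KU$; compare [Ro, Proposition 5.3.1]. The use of rational varieties and bar constructions to control a zero slice is due to Voevodsky [V1]; see also [BE]. Lemma 2 below is a variant of a step in Bachmann's computation of the very effective slices of $\mathrm{KQ}$ [Ba]. Here the Cayley transform replaces his use of quaternionic Grassmannians.

## 2. Notation and standard inputs

We work in the stable $\infty$-category $\mathrm{SH}(F)$ and write $\Sigma=\Sigma^{1,0}$. The letter $X$ denotes a smooth scheme of finite type over the base field. The groups $E^{p,q}(X)=[\Sigma^\infty X_+,\Sigma^{p,q}E]$ detect equivalences. We write $E/\eta$ for the cofiber of $\eta\colon\Sigma^{1,1}E\to E$. The functor $E\mapsto E/\eta$ preserves limits.

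A spectrum is *effective* if it lies in the localizing subcategory generated by the $\Sigma^\infty X_+$. The effective covers $f_q$ and the slices $s_q=\operatorname{cofib}(f_{q+1}\to f_q)$ are exact functors, and $\Sigma^{1,1}f_q\simeq f_{q+1}\Sigma^{1,1}$.

Let $\omega E$ be the presheaf of spectra $X\mapsto \operatorname{map}(\Sigma^\infty X_+,E)$. The functor $\omega$ preserves limits, and an effective $E$ with $\omega E=0$ is zero. For the motivic cohomology spectrum we have $\omega\mathrm{MZ}=\underline{\mathbb Z}$, the presheaf of locally constant integer functions, placed in degree $0$. Truncations of presheaves are taken sectionwise. A presheaf $P$ is *coconnective* if $\pi_iP(X)=0$ for all $X$ and all $i>0$. Coconnective presheaves are closed under limits, extensions and filtered colimits.

Let $L$ be *birational localization*. It is the reflection of presheaves of spectra onto the $\mathbb A^1$-invariant Nisnevich sheaves that invert dense open immersions. It inverts every map that is an equivalence on Zariski stalks. Since Nisnevich descent is a Mayer–Vietoris condition, the local presheaves are closed under colimits. So $L$ preserves colimits as an endofunctor of presheaves. The presheaf $\underline{\mathbb Z}$ is local.

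We use the following standard facts. None of them concerns homotopy fixed points or the slices of $\mathrm{KQ}$.

**(K) Algebraic K-theory.** $\mathrm{KGL}$ is a $(2,1)$-periodic ring spectrum with $\mathrm{KGL}^{p,q}(X)=K_{2q-p}(X)$, and $K_i(X)=0$ for $i<0$. The module $\mathrm{KGL}^{*,*}(X\times\mathbb P^2)$ is free over $\mathrm{KGL}^{*,*}(X)$ on $[\mathcal O(-1)],1,[\mathcal O(1)]$. The generator $\psi$ of $C_2$ acts on $\mathrm{KGL}^{*,*}(X)$ by a ring automorphism, given in weight $q$ by the duality $V\mapsto V^\vee[q]$.

**(Q) The construction of hermitian K-theory** ([Hor], [Sch], [RØ, §3]). $\mathrm{KQ}$ is $(8,4)$-periodic, and $\omega\Sigma^{4,2}\mathrm{KQ}$ is symplectic K-theory $\mathrm{KSp}$. The natural map from the group completion of the groupoid of symplectic bundles on $X$ to $\tau_{\ge0}\mathrm{KSp}(X)$ is an equivalence for affine $X$. The unit $\mathbf 1\to\mathrm{KGL}$ factors through $u$. The hyperbolic map $h\colon\mathrm{KGL}\to\mathrm{KQ}$ satisfies $uh=1+\psi$ on cohomology groups, because the hyperbolic form on $V$ has underlying object $V\oplus V^\vee[q]$.

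**(W) The Wood sequence** ([RØ, Theorem 3.4], a form of Karoubi's fundamental theorem). There is a cofiber sequence
$$\Sigma^{1,1}\mathrm{KQ}\xrightarrow{\ \eta\ }\mathrm{KQ}\xrightarrow{\ u\ }\mathrm{KGL}.$$

**(S) Zero slices** (Levine, Voevodsky). The unit induces an equivalence $\mathrm{MZ}\simeq s_0\mathbf 1\to s_0\mathrm{KGL}$ ([Le], [RØ, Theorem 4.1]). Over a perfect field, $\omega s_0E\simeq L\omega E$ for every $E$ ([Le, Theorem 9.0.3]; in this form, [BE, Lemma 3.1(6) and Corollary 5.3]).

**(B) Base change.** Let $k\subset F$ be the prime field and $\rho^*\colon \mathrm{SH}(k)\to\mathrm{SH}(F)$ the pullback. It commutes with $s_0$ [RØ, Corollary 2.7] and preserves $\mathrm{KQ}$ [BH, §3.2]. Each group $(\rho^*E)^{p,q}(X)$ is a filtered colimit of groups $E^{p,q}(X_\alpha)$ with $X_\alpha$ smooth over $k$ [Hoy, Appendix A].

**(V) Vanishing.** $H^{p,q}(X;\mathbb Z/2)=0$ for $p<0$, by Voevodsky's comparison with étale cohomology [V2, Theorems 6.1 and 7.4].

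We use (V) only once, and only for $p\ll0$. Remark 2 shows that this much is implied by (b) itself.

## 3. The projective plane

For an exact functor $T\colon\mathrm{SH}(F)\to\mathrm{SH}(F)$, put
$$\Phi(T)=\operatorname{fib}\bigl(T(\mathrm{KQ})\to T(\mathrm{KGL})^{hC_2}\bigr).$$
The construction $\Phi$ takes cofiber sequences of functors to cofiber sequences. The fibers of $\Upsilon$ and $\gamma$ are $\Phi(\mathrm{id})$ and $\Phi(f_0)$.

We first dispose of completeness. The map $\eta$ is null on the ring spectrum $\mathrm{KGL}$, since $\pi_{1,1}\mathrm{KGL}=K_{-1}(F)=0$. It is then null on $\mathrm{kgl}$ too, because $\Sigma^{1,1}\mathrm{kgl}$ is effective and so
$$[\Sigma^{1,1}\mathrm{kgl},\mathrm{kgl}]\cong[\Sigma^{1,1}\mathrm{kgl},\mathrm{KGL}].$$
A spectrum on which $\eta$ is null is $\eta$-complete, and limits of $\eta$-complete spectra are $\eta$-complete. Thus $\mathrm{KGL}^{hC_2}$ and $\mathrm{kgl}^{hC_2}$ are $\eta$-complete. It remains to show that
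$$\Phi(\mathrm{id})/\eta=0\qquad\text{and}\qquad\Phi(f_0)/\eta=0 .$$

**Lemma 1.** *For every exact functor $T$, the map $T(\mathrm{KQ}/\eta)\to T(\mathrm{KGL}/\eta)^{hC_2}$ is an equivalence.*

*Proof.* The pointed space $\mathbb P^2$ is the cone of the Hopf map $\mathbb A^2\smallsetminus0\to\mathbb P^1$. Hence the pointed function spectrum $E^{\mathbb P^2}$ is $\Sigma^{-4,-2}E/\eta$, naturally in $E$. We may therefore replace $\mathrm{KQ}/\eta$ and $\mathrm{KGL}/\eta$ by
$$A=\mathrm{KQ}^{\mathbb P^2}\qquad\text{and}\qquad M=\mathrm{KGL}^{\mathbb P^2}.$$

Let $x\colon\mathrm{KGL}\to M$ be multiplication by $[\mathcal O(1)]-1$. On cohomology, $\psi x$ sends $a$ to $\psi(a)([\mathcal O(-1)]-1)$. By (K), the map
$$(x,\psi x)\colon\mathrm{KGL}\oplus\mathrm{KGL}\to M$$
is an equivalence. It underlies the equivariant map $C_{2+}\wedge\mathrm{KGL}\to M$ adjoint to $x$. So $C_2$ acts on $M$ by permuting two summands, and $M^{hC_2}$ is the diagonal summand. This has two consequences.

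- Since $T$ preserves finite sums, $T(M^{hC_2})\simeq T(M)^{hC_2}$. So we may assume $T=\mathrm{id}$.
- The map $(M^{hC_2})^{*,*}(X)\to M^{*,*}(X)$ is injective, with image $(1+\psi)M^{*,*}(X)$.

It now suffices to show that $u\colon A^{*,*}(X)\to M^{*,*}(X)$ is injective and that its image contains $(1+\psi)M^{*,*}(X)$. The second claim holds because $uh=1+\psi$. By (W), the kernel of $u$ is $\eta\cdot A^{*,*}(X)$. By (W) again, $A\simeq\Sigma^{-4,-2}\mathrm{KGL}$, on which $\eta$ is null. So the kernel is zero. ∎

**Proof of (a).** Lemma 1 with $T=\mathrm{id}$ says that $\Phi(\mathrm{id})/\eta=0$. ∎

We record two more consequences of Lemma 1. First, multiplication by $\eta$ on $f_0E$ factors naturally as
$$\Sigma^{1,1}f_0E\simeq f_1\Sigma^{1,1}E\xrightarrow{f_1(\eta)}f_1E\to f_0E .$$
Indeed, the source is effective, and the two maps agree after composition with $f_0E\to E$. The factorization gives a natural cofiber sequence
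$$f_1(E/\eta)\to (f_0E)/\eta\to s_0E.$$
By Lemma 1, $\Phi$ vanishes on the first of these three functors. Hence
$$\Phi(f_0)/\eta\simeq\Phi(s_0).\tag{1}$$
So (b) is equivalent to the vanishing of $\Phi(s_0)$.

Second, Lemma 1 and the cofiber sequence $T(\Sigma^{1,1}E)\to T(E)\to T(E/\eta)$ give $\Phi(T\Sigma^{1,1})\simeq\Phi(T)$ for every exact $T$. Apply this to $T=s_0\Sigma^{j,j}$ for $j\in\mathbb Z$. Since $\Sigma^{2n,n}=\Sigma^n\Sigma^{n,n}$, we obtain
$$\Phi(s_0\Sigma^{2n,n})\simeq\Sigma^n\Phi(s_0)\qquad\text{for all }n\in\mathbb Z.\tag{2}$$
We now bound the left side of (2), uniformly in $n$.

## 4. A uniform bound

**Lemma 2.** $L(\tau_{\ge0}\mathrm{KSp})\simeq\underline{\mathbb Z}$.

*Proof.* In this proof $\Sigma^\infty$ denotes the sectionwise suspension spectrum. Call a map of presheaves of spaces an *$L$-equivalence* if $L\Sigma^\infty_+$ inverts it. Such maps are closed under colimits.

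If $Y$ is a smooth connected rational variety, then $Y\to *$ is an $L$-equivalence, because $Y$ shares a dense open subset with an affine space. The group $\mathrm{Sp}_{2r}$ is such a variety, since the Cayley transform $g\mapsto(1-g)(1+g)^{-1}$ is a birational map to its Lie algebra. Let $G$ be a finite product of symplectic groups. Every power $G^j$ is rational, and the presheaf $BG$ is the realization of $[j]\mapsto G^j$. So $BG\to *$ is an $L$-equivalence.

Let $N=\coprod_{r\ge0}B\mathrm{Sp}_{2r}$, a presheaf of $E_\infty$-monoids under orthogonal sum. Let $N\to\mathbb N$ be the map to the constant presheaf that records $r$. Each power $N^a\to\mathbb N^a$ is a disjoint union of maps $BG\to*$ as above, so it is an $L$-equivalence.

The group completion of $N$, regarded as a presheaf of spectra, is
$$N^{\mathrm{gp}}=\operatorname{colim}_j\ \Sigma^{-j}\Sigma^\infty B^jN.$$
Here the iterated bar construction $B^jN$ is a colimit of finite powers of $N$, naturally in $N$ [Se]. It follows that $L(N^{\mathrm{gp}})\simeq L(\mathbb N^{\mathrm{gp}})$. The right side is $\underline{\mathbb Z}$, because $\mathbb N^{\mathrm{gp}}=\mathbb Z\to\underline{\mathbb Z}$ is an equivalence on stalks.

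Finally, symplectic bundles are Zariski locally standard. By (Q), the map $N^{\mathrm{gp}}\to\tau_{\ge0}\mathrm{KSp}$ is therefore an equivalence on Zariski stalks, and $L$ inverts it. ∎

**Lemma 3.** *For every $n\in\mathbb Z$, the presheaf $\omega s_0\Sigma^{2n,n}\mathrm{KQ}$ is coconnective.*

*Proof.* By (B) we may assume that $F$ is a prime field, hence perfect. Put $P_n=\omega\Sigma^{2n,n}\mathrm{KQ}$ and $K=\omega\mathrm{KGL}$. By (S) we have $LK\simeq\underline{\mathbb Z}$, and we must show that $LP_n$ is coconnective.

The Wood sequence and the periodicity of $\mathrm{KGL}$ give cofiber sequences
$$\Sigma^{-1}P_{n+1}\to P_n\to K.$$
Let $m\ge1$. Since $\pi_iK=0$ for $i\le -m$, the long exact homotopy sequence shows that applying $\tau_{\ge-m}$ gives another cofiber sequence,
$$\Sigma^{-1}\tau_{\ge-(m-1)}P_{n+1}\to\tau_{\ge-m}P_n\to K.$$
Applying $L$ yields the cofiber sequence
$$\Sigma^{-1}L(\tau_{\ge-(m-1)}P_{n+1})\to L(\tau_{\ge-m}P_n)\to\underline{\mathbb Z}.\tag{3}$$

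We claim that $L(\tau_{\ge-m}P_n)$ is coconnective whenever $m\ge0$ and $m+n\equiv2 \pmod 4$. For $m=0$ we have $P_n\simeq\mathrm{KSp}$, and the claim follows from Lemma 2. For $m\ge1$ it follows from (3) and the claim for the pair $(m-1,n+1)$.

Now fix $n$ and let $m\to\infty$ through the integers with $m+n\equiv2\pmod 4$. The colimit of the $\tau_{\ge-m}P_n$ is $P_n$. So $LP_n$ is a filtered colimit of coconnective presheaves, and is coconnective. ∎

## 5. Proof of (b)

By (1), we must show that $\Phi(s_0)=0$. It suffices to show that $\omega\Phi(s_0)=0$ and that $\Phi(s_0)$ is effective.

**Step 1: $\omega\Phi(s_0)=0$.** By (2), for every $n$ there is a fiber sequence
$$\Sigma^n\omega\Phi(s_0)\to\omega s_0\Sigma^{2n,n}\mathrm{KQ}\to\bigl(\omega s_0\Sigma^{2n,n}\mathrm{KGL}\bigr)^{hC_2}.$$
The middle term is coconnective by Lemma 3. By periodicity and (S), the right term is $\underline{\mathbb Z}^{hC_2}$ for some action, so it is coconnective too. Thus $\Sigma^n\omega\Phi(s_0)$ is coconnective for every $n$. This forces $\omega\Phi(s_0)=0$.

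**Step 2: $\Phi(s_0)$ is effective.** Since $s_0\mathrm{KQ}$ is effective, we need only show that $(s_0\mathrm{KGL})^{hC_2}$ is effective.

The composite $\mathbf 1\to\mathrm{KQ}\to\mathrm{KGL}$ is equivariant for the trivial action on $\mathbf 1$. By (S), it identifies $s_0\mathrm{KGL}$ with $\mathrm{MZ}$ carrying the trivial action. The homotopy fixed points are therefore the cochains on $BC_2=\mathbb{RP}^\infty$ with coefficients in $\mathrm{MZ}$. The spectrum $\mathrm{MZ}$ is $\mathbb Z$-linear, and the integral chain complex of $\mathbb{RP}^\infty$ is equivalent to $\mathbb Z\oplus\bigoplus_{i\ge1}\mathbb Z/2[2i-1]$. Hence
$$(s_0\mathrm{KGL})^{hC_2}\simeq\mathrm{MZ}\times\prod_{i\ge1}\Sigma^{-2i}\mathrm{MZ}/2 .$$
Consider the canonical map
$$\bigoplus_{i\ge1}\Sigma^{-2i}\mathrm{MZ}/2\to\prod_{i\ge1}\Sigma^{-2i}\mathrm{MZ}/2.\tag{4}$$
Since $\Sigma^\infty X_+$ is compact, the map it induces on the cohomology of $X$ in bidegree $(p,q)$ is
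$$\bigoplus_{i\ge1}H^{p-2i,q}(X;\mathbb Z/2)\to\prod_{i\ge1}H^{p-2i,q}(X;\mathbb Z/2).$$
By (V), only finitely many terms are nonzero. So (4) is an equivalence. Its source is effective, and therefore so is $(s_0\mathrm{KGL})^{hC_2}$. This completes the proof of the Theorem. ∎

## 6. Two remarks

**Remark 1 (the slices of $\mathrm{KQ}$ are a by-product).** We have $s_q\simeq\Sigma^{2q,q}s_0\Sigma^{-2q,-q}$. So (2) and the vanishing of $\Phi(s_0)$ give
$$s_q\mathrm{KQ}\simeq(s_q\mathrm{KGL})^{hC_2}\qquad\text{for all }q .$$
In particular $s_0\mathrm{KQ}\simeq\mathrm{MZ}\oplus\bigoplus_{i\ge1}\Sigma^{-2i}\mathrm{MZ}/2$, as found in [RØ]. The proof of (1) also gives $\Phi(f_q)/\eta\simeq\Phi(s_q)$, and the completeness argument of §3 applies to $f_q\mathrm{KGL}$. Hence $(f_q\mathrm{KQ})^\wedge_\eta\simeq(f_q\mathrm{KGL})^{hC_2}$ for every $q$.

**Remark 2 (the vanishing input is necessary).** Suppose that (b) holds. By (1), $(s_0\mathrm{KGL})^{hC_2}\simeq s_0\mathrm{KQ}$ is effective, and so is its summand, the target of (4). The map (4) is an equivalence after applying $\omega$, because motivic cohomology of weight zero is concentrated in degree zero. Being a map between effective spectra, it is then an equivalence. This means that for each $X$ and $q$, the groups $H^{p,q}(X;\mathbb Z/2)$ vanish for $p\ll0$. So (b) implies exactly the part of (V) used in Step 2.
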